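\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}

\begin{document}
\title{\bf\Large A short proof of the $C$-diversity theorem\\ for intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf$ be an intersecting $k$-graph on $n$ vertices with maximum degree $\Delta(\hf)$,
$k\geq 3$. Frankl and Wang proved that for $1<C<\frac32$ and $n\geq \frac{42k}{3-2C}$ the
$C$-diversity $|\hf|-C\Delta(\hf)$ is at most $(3-2C)\binom{n-3}{k-2}$, and that only the pure
triangle family attains this value. We give a short proof, which works already for
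$n\geq\frac{37k}{3-2C}$. The three structural results behind the original argument are replaced by
one inequality for cross-intersecting families, proved by a simple induction. We assume only the
basic properties of shifting and the Kruskal--Katona Theorem.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $\binom{[n]}{k}=\{F\subset[n]\colon |F|=k\}$. A family
$\hf\subset\binom{[n]}{k}$ is a {\it $k$-graph}. Every vertex $x$ splits it into
\[
\hf(x)=\{F\setminus\{x\}\colon x\in F\in\hf\}\quad\mbox{and}\quad
\hf(\bar x)=\{F\in\hf\colon x\notin F\}.
\]
The {\it degree} of $x$ is $|\hf(x)|$, the largest degree is $\Delta(\hf)$, and the
{\it diversity} is $\gamma(\hf)=|\hf|-\Delta(\hf)=\min_x|\hf(\bar x)|$. Families $\ha,\hb$ are
{\it cross-intersecting} if each member of $\ha$ meets each member of $\hb$. If this holds with
$\ha=\hb=\hf$, then $\hf$ is {\it intersecting}.

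By the Erd\H{o}s--Ko--Rado Theorem \cite{ekr}, for $n\geq 2k$ no intersecting $k$-graph is larger
than the family of all $k$-sets through one vertex. That family has diversity zero. The next one
lies at the other extreme.

\begin{defn}
For $n>2k\geq 4$, the {\it pure triangle family} is
\[
\hf_{\triangle}=\left\{F\in\binom{[n]}{k}\colon |F\cap[3]|=2\right\}.
\]
\end{defn}

It has $3\binom{n-3}{k-2}$ members. The vertices $1,2,3$ have degree $2\binom{n-3}{k-2}$ and the
others have the smaller degree $3\binom{n-4}{k-3}$. Lemons and Palmer \cite{LP} showed that
$\hf_\triangle$ has maximum diversity among intersecting $k$-graphs if $n\geq 6k^3$. Linear bounds
on $n$ were obtained in \cite{Ku,F20,FW1}, and Zhang \cite{Z} recently reached
$n\geq\max\{4k,6000\}$.

\begin{defn}[\cite{MPW}]
The {\it $C$-diversity} of $\hf$ is $\gamma_C(\hf)=|\hf|-C\Delta(\hf)$.
\end{defn}

Thus $\gamma_C(\hf_\triangle)=(3-2C)\binom{n-3}{k-2}$. Magnan, Palmer and Wood \cite{MPW} proved
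that this is the maximum when $1<C<\frac32$ and $n$ is sufficiently large. The main theorem of
Frankl and Wang \cite{FW} is the following statement, with $42$ in place of $37$.

\begin{thm}\label{thm-main}
Let $1<C<\frac32$, $k\geq3$ and $n\geq\frac{37k}{3-2C}$. Every intersecting family
$\hf\subset\binom{[n]}{k}$ satisfies
\[
\gamma_C(\hf)\leq(3-2C)\binom{n-3}{k-2},
\]
and equality holds exactly when $\hf$ is isomorphic to $\hf_\triangle$.
\end{thm}

Since $\gamma_C(\hf)=C\gamma(\hf)-(C-1)|\hf|$, the results on ordinary diversity settle only the
case $|\hf|\geq|\hf_\triangle|$. The proof in \cite{FW} rests on three structural results. Two are
quoted from \cite{FW1}, where they are obtained by shifting ad extremis: the diversity theorem for
$n>36k$, and the bound $\Delta(\hf)>(\frac23-\frac kn)|\hf|$ for large intersecting families. The
third is a lemma of Frankl \cite{F20} on the diversity of cross-intersecting families.

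We use none of the three. In their place we prove the following inequality.

\begin{thm}\label{thm-deg}
Let $r,s,\ell,j$ be non-negative integers with $n\geq r+s=2\ell+j+3$. If
$\ha\subset\binom{[n]}{r}$ and $\hb\subset\binom{[n]}{s}$ are cross-intersecting and
$\Delta(\ha),\Delta(\hb)\leq D$, then
\begin{equation}\label{ineq-deg}
\min\{|\ha|,|\hb|\}\leq 2^j\binom{n-j}{\ell}+(2^j-1)D.
\end{equation}
\end{thm}

To prove it we shift both families towards one vertex and stop halfway. This produces a
cross-intersecting pair of about half the size, with no larger degrees and with $r+s$ reduced by
one. The cases $j=3,1,0$ then locate the triangle in Theorem \ref{thm-main}. No estimate of $|\hf|$
or of $\Delta(\hf)/|\hf|$ is required.

Some ideas are borrowed. Looking at the first shift that pushes a degree over a threshold comes from
the proof of Frankl's lemma (\cite{F20}, see also \cite[Appendix]{FW}). There it leads to a
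contradiction, while here it drives an induction. The order in which the vertices of the triangle
are chosen, and the final averaging of their degrees, follow \cite{FW}.

Section 2 contains two known lemmas on shadows, with proofs. Theorems \ref{thm-deg} and
\ref{thm-main} are proved in Sections 3 and 4, and Section 5 adds some remarks.

\section{Tools}

The {\it shadow} $\partial\hh$ of a uniform family $\hh$ consists of all sets obtained by deleting
one element from a member of $\hh$. We put $\partial^2\hh=\partial(\partial\hh)$. For $x<y$, the
{\it shift} $S_{xy}$ replaces each $H\in\hh$ satisfying $y\in H$, $x\notin H$ by
$(H\setminus\{y\})\cup\{x\}$, unless that set is already in $\hh$. A family is {\it initial} if
together with $\{a_1<\dots<a_r\}$ it contains every $\{a_1'<\dots<a_r'\}$ with $a_i'\leq a_i$ for
all $i$. The only results that we quote are the next two.

\begin{fact}[cf. \cite{F87}]\label{fact-shift}
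A shift preserves $|\hh|$ and increases neither $|\partial\hh|$ nor $|\partial^2\hh|$. Two
cross-intersecting uniform families remain so when the same shift is applied to both, and finitely
many such steps make both of them initial.
\end{fact}

\noindent{\bf Kruskal--Katona Theorem (Lov\'asz's form \cite[Problem 13.31]{L}).}
If a $q$-graph has $\binom xq$ members, where $x\geq q$ is real, and $1\leq p\leq q$, then its
members contain at least $\binom xp$ distinct $p$-sets.

\medskip
The first lemma is a two-family form of Katona's intersecting shadow theorem \cite{K}. It goes back
to Frankl \cite{F76,F78}. The proof uses his lattice paths and the standard matching of Greene and
Kleitman \cite{GK}.

\begin{lem}\label{lem-shadow}
Let $\ha\subset\binom{[n]}{r}$ and $\hb\subset\binom{[n]}{s}$ be cross-intersecting, $r,s\geq1$.
Then
\[
|\partial\ha|\geq|\ha|\quad\mbox{or}\quad\min\{|\partial\hb|,|\partial^2\hb|\}\geq|\hb|.
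\]
\end{lem}

\begin{proof}
For $E\subset[n]$ let $h(E)\geq0$ be the maximum of $2|E\cap[t]|-t$ over $0\leq t\leq n$. If
$h(E)\geq1$, then the first $t$ attaining the maximum lies in $E$, and we set
$\varphi(E)=E\setminus\{t\}$. Deleting $t$ keeps the values before $t$ and lowers the others by $2$.
So $h(\varphi(E))=h(E)-1$, and $t-1$ is the last position where this new maximum is attained. Hence
$\varphi(E)$ determines $t$, and $\varphi$ is injective.

By Fact \ref{fact-shift} we may take $\ha$ and $\hb$ initial. If $h\geq1$ on $\ha$, then $\varphi$
injects $\ha$ into $\partial\ha$. Otherwise some $\{a_1<\dots<a_r\}\in\ha$ has $a_i\geq2i$ for all
$i$, whence $\{2,4,\ldots,2r\}\in\ha$. In the same way, a member $B\in\hb$ with $h(B)\leq1$ would
give $\{1,3,\ldots,2s-1\}\in\hb$. These two sets are disjoint, so $h\geq2$ on $\hb$. Then $\varphi$
and $\varphi\circ\varphi$ inject $\hb$ into $\partial\hb$ and $\partial^2\hb$, respectively.
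\end{proof}

The second lemma is a routine consequence of the Kruskal--Katona Theorem. For a more general version
see \cite[Lemmas 2.3 and 2.4]{FW}.

\begin{lem}\label{lem-kk}
Let $k\geq3$, $m\geq2k$ and $s\in\{k-1,k\}$. If $\ha\subset\binom{[m]}{k-2}$ and
$\hb\subset\binom{[m]}{s}$ are cross-intersecting and $|\ha|\geq3\binom{m}{k-3}$, then
\[
|\hb|\leq\frac{k-2}{m-k}\left(\binom{m}{k-2}-|\ha|\right)\leq\binom{m}{k-3}.
\]
\end{lem}

\begin{proof}
Put $e=\binom{m}{k-2}-|\ha|$. At most $3\binom{m}{k-3}$ of the $(k-2)$-sets meet $[3]$, so
$e\leq\binom{m-3}{k-2}=\frac{m-k}{k-2}\binom{m-3}{k-3}$. This gives the second inequality.

For the first, assume $\hb\neq\emptyset$ and write $|\hb|=\binom{x}{m-s}$ with $x\geq m-s$. No
member of $\ha$ lies in the complement of a member of $\hb$. Applied to these complements, the
Kruskal--Katona Theorem yields $\binom{x}{k-2}\leq e$, and in particular $x\leq m-3$. The ratio
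$\binom{x}{m-s}/\binom{x}{k-2}$ is increasing for $x\geq m-s$, because $m-s>k-2$. Therefore
\[
\frac{|\hb|}{e}\leq\frac{\binom{x}{m-s}}{\binom{x}{k-2}}
\leq\frac{\binom{m-3}{s-3}}{\binom{m-3}{k-2}}
\leq\frac{\binom{m-3}{k-3}}{\binom{m-3}{k-2}}=\frac{k-2}{m-k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-deg}}

Put $M=\min\{|\ha|,|\hb|\}$. We may assume $M>0$, so that $r,s\geq1$. We use induction on $j$.

Let $j=0$ and, by symmetry, $r<s$. If $r\leq\ell$, then $M\leq\binom nr\leq\binom n\ell$ as
$n>2\ell$. Otherwise $r=\ell+1$ and $s=\ell+2$. Then $\partial\ha$ and $\partial^2\hb$ are
$\ell$-graphs, and Lemma \ref{lem-shadow} gives $M\leq\binom n\ell$.

Let $j\geq1$. We may assume $M>D$, since otherwise \eqref{ineq-deg} is clear. Apply
$S_{12},S_{13},\ldots,S_{1n}$ in turn to both families. They keep their sizes and stay
cross-intersecting. Moreover, each of them has the following properties.
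\begin{itemize}
\item[(i)] The degrees of $2,\ldots,n$ never increase, so they remain at most $D$.
\item[(ii)] The degree of $1$ grows by at most $D$ in each step, since $S_{1y}$ moves only sets
containing $y$.
\item[(iii)] The final family $\hh$ satisfies $\partial(\hh(\bar1))\subset\hh(1)$. Indeed, if
$y\in H\in\hh(\bar1)$, then $H$ was present throughout and $S_{1y}$ did not move it. So
$(H\setminus\{y\})\cup\{1\}$ was present at that step, and sets containing $1$ never move.
\end{itemize}
Apply Lemma \ref{lem-shadow} to the parts of the two final families that avoid $1$. By (iii), one of
the final families satisfies $|\hh(1)|\geq|\hh(\bar1)|$, and so $|\hh(1)|\geq M/2$.

Consequently there is a first moment, possibly before any shift, at which the degree of $1$ is at
least $(M-D)/2$ in one of the families. Let $\ha',\hb'$ be the families at that moment. By (ii), or
by $D<M$ if no shift has been made, the degree of $1$ is at most $(M+D)/2$ in both. By symmetry we
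may therefore assume
\[
|\ha'(1)|\geq\frac{M-D}{2},\qquad |\hb'(\bar1)|\geq M-\frac{M+D}{2}=\frac{M-D}{2}.
\]
The $(r-1)$-graph $\ha'(1)$ and the $s$-graph $\hb'(\bar1)$ are cross-intersecting on the $n-1$
vertices $2,\ldots,n$. By (i) their degrees are at most $D$. The induction hypothesis gives
\[
\frac{M-D}{2}\leq2^{j-1}\binom{n-j}{\ell}+(2^{j-1}-1)D,
\]
which is \eqref{ineq-deg}.\qed

\section{Proof of Theorem \ref{thm-main}}

Set
\[
\varepsilon=3-2C,\qquad b=\binom{n-3}{k-3},\qquad N=\binom{n-3}{k-2}=\frac{n-k}{k-2}\,b,
\qquad\eta=\frac{k-2}{n-k-3}.
\]
Since $0<\varepsilon<1$, we have $n-k>36k/\varepsilon$. Hence $\varepsilon N>36b$ and
$\eta<\frac{k}{n-k}<\frac{\varepsilon}{3}$. As $\gamma_C(\hf_\triangle)=\varepsilon N$, it suffices
to assume $\gamma_C(\hf)\geq\varepsilon N$ and to show that $\hf$ is isomorphic to $\hf_\triangle$.
This assumption implies
\begin{equation}\label{ineq-div}
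|\hf(\bar x)|\geq\gamma(\hf)\geq\gamma_C(\hf)>36b\quad\mbox{for every }x\in[n].
\end{equation}

Given a $3$-set $T$ and $P\subset T$, let
\[
\hf(P,T)=\{F\setminus T\colon F\in\hf,\ F\cap T=P\},\qquad f_P=|\hf(P,T)|.
\]
We omit braces in subscripts. The family $\hf(P,T)$ is a $(k-|P|)$-graph on $n-3$ vertices, and
$\hf(P,T)$, $\hf(Q,T)$ are cross-intersecting whenever $P\cap Q=\emptyset$.

\begin{claim}\label{claim}
There is a $3$-set $T=\{u,v,w\}$ with $f_{uv},f_{uw},f_{vw}>3b$.
\end{claim}

\begin{proof}
We use Theorem \ref{thm-deg} with $\ell=k-3$ and $j=3,1,0$.

Let $u$ have maximum degree in $\hf$. The case $j=3$, with
$\ha=\hb=\hf(\bar u)\subset\binom{[n]}{k}$, gives
\[
36b<|\hf(\bar u)|\leq8b+7\Delta(\hf(\bar u)).
\]
So for some $v\neq u$, more than $4b$ members of $\hf$ contain $v$ but not $u$. Since
$|\hf(u)|\geq|\hf(v)|$, at least as many contain $u$ but not $v$.

Deleting $v$ and $u$, respectively, turns these two subfamilies into cross-intersecting
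$(k-1)$-graphs on $n-2$ vertices. If $D$ is the largest degree occurring in them, then the case
$j=1$ gives $4b<2b+D$. Let $w$ attain $D$ and put $T=\{u,v,w\}$. We have shown that
\[
f_u+f_{uw}>4b,\qquad f_v+f_{vw}>4b,\qquad\max\{f_{uw},f_{vw}\}>2b.
\]
From here on $u$ and $v$ play symmetric roles, so assume $f_{uw}>2b$.

The case $j=0$ gives $\min\{f_{uw},f_v\}\leq b$ and $\min\{f_{vw},f_u\}\leq b$. We deduce, one after
another,
\[
f_v\leq b,\qquad f_{vw}>3b,\qquad f_u\leq b,\qquad f_{uw}>3b.
\]
Now Lemma \ref{lem-kk}, applied to $\hf(\{u,w\},T)$ and $\hf(\emptyset,T)$, shows that
$f_\emptyset\leq b$. By \eqref{ineq-div},
\[
f_{uv}=|\hf(\bar w)|-f_u-f_v-f_\emptyset>33b.\qedhere
\]
\end{proof}

Fix $T$ as in Claim \ref{claim}, and for $x\in T$ let $e_x=N-f_{T\setminus\{x\}}\geq0$. Apply Lemma
\ref{lem-kk} with $\ha=\hf(T\setminus\{x\},T)$ and with $\hb=\hf(\{x\},T)$ or
$\hb=\hf(\emptyset,T)$. This gives
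\begin{equation}\label{ineq-trade}
f_x\leq\eta e_x\quad\mbox{and}\quad f_\emptyset\leq\eta e_x\quad\mbox{for }x\in T.
\end{equation}
The degrees of the vertices of $T$ add up to $\sum_{P\subset T}|P|f_P\leq3\Delta(\hf)$. Using
\eqref{ineq-trade} and $3-C<2$, we obtain
\begin{align*}
3\varepsilon N\leq3\gamma_C(\hf)&\leq\sum_{P\subset T}(3-C|P|)f_P\\
&=\sum_{x\in T}\Bigl(\varepsilon(N-e_x)+(3-C)f_x+f_\emptyset\Bigr)-3(C-1)f_T\\
&\leq3\varepsilon N-(\varepsilon-3\eta)\sum_{x\in T}e_x-3(C-1)f_T.
\end{align*}
Both $\varepsilon-3\eta$ and $C-1$ are positive, so $e_u=e_v=e_w=f_T=0$. By \eqref{ineq-trade}, also
$f_u=f_v=f_w=f_\emptyset=0$. Thus $\hf$ consists of all the $k$-sets that meet $T$ in exactly two
vertices.\qed

\section{Concluding remarks}

The argument of Section 4 also works for $C=1$, except that it puts no restriction on $f_T$. It
therefore gives a short proof of $\gamma(\hf)\leq\binom{n-3}{k-2}$ for $n>37k$, $k\geq3$. This is
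close to the range of \cite{FW1}, though far from that of \cite{Z}.

Larger values of $j$ apply to smaller families. If $\hf\subset\binom{[n]}{k}$ is intersecting,
$n\geq2k$ and $2\leq t\leq k$, then Theorem \ref{thm-deg} with $\ell=k-t$ reads
\[
|\hf|\leq2^{2t-3}\binom{n-2t+3}{k-t}+(2^{2t-3}-1)\Delta(\hf).
\]
In particular, $|\hf|\geq4^{t-1}\binom{n-2t+3}{k-t}$ forces $\Delta(\hf)>4^{1-t}|\hf|$. Statements
of this type follow from the junta theorem of Dinur and Friedgut \cite{DF}. Under stronger
hypotheses on $|\hf|$ and $n$, Frankl and Wang \cite{FW2} obtained the much better ratio
$\frac{1}{t-1}$ for $t\geq3$.

The constant $37$ is probably far from optimal. A construction based on the Fano plane
\cite[Section 5]{FW} shows that the order of magnitude $\frac{k}{3-2C}$ is right. It would be
interesting to find the best coefficients in \eqref{ineq-deg} for $j=3$, since any improvement there
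lowers the constant in Theorem \ref{thm-main}.

\end{document}
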